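# Exponential mixing for the stochastic quasi-geostrophic equation for every dissipation exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Zhu and Zhu proved that the stochastic quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$ and non-degenerate additive noise is strong Feller and exponentially mixing in total variation when $\alpha>2/3$. We remove the restriction on $\alpha$. For $\alpha>1/2$ their theorem holds under their own hypothesis on the noise. For $\alpha=1/2$ and sufficiently regular noise we prove global well-posedness and exponential mixing. For $0<\alpha<1/2$ and sufficiently regular noise, every Markov selection of Leray solutions is exponentially mixing. The noise may be $C^\infty$ in space. The main tool is a coupling that makes a regular solution meet an arbitrary Leray solution exactly, in arbitrarily short time.

## 1. Introduction

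Scalar functions on $\mathbb T^2$, with normalised measure, are taken to have mean zero. Let $H=L^2$, with norm $\|\cdot\|$, and let $\Lambda=(-\Delta)^{1/2}$. Fix $\kappa>0$ and $\alpha\in(0,1)$, and put
$$A=\kappa\Lambda^{2\alpha},\qquad u_\theta=(-R_2\theta,R_1\theta),\qquad B(\theta)=\nabla\cdot(u_\theta\theta),$$
where $R_j$ are the Riesz transforms. With $W$ a cylindrical Wiener process on $H$, we study
$$d\theta+(A\theta+B(\theta))\,dt=dw,\qquad w=GW. \tag{1.1}$$

### Previously known results

Röckner, Zhu and Zhu [1, Theorem 3.2] assume $\alpha>2/3$ and
$$G=A^{-(s+\alpha)/(2\alpha)}Q_0^{1/2},\qquad s\ge1,\quad Q_0\text{ an isomorphism of }H. \tag{1.2}$$
They obtain a unique invariant measure on $H^s$, the $H^s$-strong Feller property, irreducibility, and exponential convergence in total variation. The proofs are in [2, §6], where the exponential rate is proved for $s>3-2\alpha$.

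For $\alpha>1/2$ and possibly degenerate noise, [2, §5] gives unique ergodicity with a polynomial rate in a weaker metric.

For $\alpha\le1/2$, these papers give martingale solutions and Markov selections. I know of no earlier unique ergodicity or mixing theorem for (1.1) in this range. For much rougher noise and solutions, ergodic stationary solutions are not unique [4].

The threshold $2/3$ comes from the Bismut–Elworthy–Li formula. Coe, Hairer and Tolomeo [3] report the same obstruction to the strong Feller property for the hypoviscous Navier–Stokes equations.

### Hypotheses

Let $\Pi_n=\mathbf 1_{[0,2^n]}(A)$. Throughout, $G$ is an injective operator on $H$ with the following two properties.

**(G1)** $\Lambda^rG$ is bounded for some $r$ such that $s_*:=r+\alpha-1$ satisfies $s_*>1$ if $\alpha>1/2$, and $s_*>3$ if $\alpha\le1/2$.

**(G2)** The range of $G$ contains the trigonometric polynomials, and
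$$\sum_{n\ge0}2^{-n}\log\Gamma_n<\infty,\qquad \Gamma_n:=\max(1,\|G^{-1}\Pi_n\|).$$

The noise (1.2) satisfies these conditions for all $s\ge1$ when $\alpha>1/2$, and for $s>4-2\alpha$ when $\alpha\le1/2$.

The upper and lower bounds on $G$ need not match. For example, a diagonal $G$ with eigenvalues $g_k$ is allowed whenever
$$c\exp\big(-C|k|^{2\alpha}/\log^2(2+|k|)\big)\le |g_k|\le C|k|^{-r}.$$
The logarithm cannot simply be dropped, even for the linear equation: for $G=e^{-A}$ that equation is not strong Feller at times $t<1$.

We fix two spaces.

- If $\alpha>1/2$, choose $p<\infty$ and $b$ with $1+2/p<b<\min(2\alpha,s_*)$. Put $X=L^p$ and $\mathcal Z=H^{b,p}$.
- If $\alpha\le1/2$, choose $\sigma\in(2,s_*-1)$. Put $X=H^\sigma$ and $\mathcal Z=H^{\sigma+1}$.

The process $z(t)=\int_0^te^{-(t-s)A}dw(s)$ is continuous in $\mathcal Z\subset C^1$; see §2.

### Solutions

A *Leray solution* from $y\in H$ is an adapted process $\theta$, on some stochastic basis carrying $W$, with the following properties almost surely.

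1. It is weakly continuous in $H$, lies in $L^2_{\rm loc}([0,\infty);H^\alpha)$, and solves (1.1) in $H^{-3}$ with $\theta(0)=y$.
2. Put $v=\theta-z$ and
$$\mathcal E(t)=\tfrac12\|v(t)\|^2+\int_0^t\big(\|A^{1/2}v\|^2+\langle u_\theta\cdot\nabla z,v\rangle\big).$$
Call $s$ *good* if $\mathcal E(t)\le\mathcal E(s)$ for all $t\ge s$. Then $0$ and almost every $s>0$ are good.

A *Markov family* is a measurable family $(\mathbb P_y)_{y\in H}$ of laws of Leray solutions on $\Omega=C([0,\infty);H^{-3})$ with the almost sure Markov property used in [1, 5]. That is, for each $y$ and almost every $t$, the conditional law of $\theta(t+\cdot)$ given the past is $\mathbb P_{\theta(t)}$.

We write $P_t(y,\cdot)$ for the law of $\theta(t)$ under $\mathbb P_y$, and $d_{TV}(\mu,\mu')=\sup_F|\mu(F)-\mu'(F)|$.

### New results

**Theorem 1.** *Let $\alpha\in(0,1)$. Markov families exist, and each of them has the following properties.*

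*(a) There is a unique invariant probability measure $\nu$ on $H$, and*
$$\int_H(1+\|x\|^2)\,|P_t(y,\cdot)-\nu|(dx)\le C(1+\|y\|^2)e^{-ct}\qquad(y\in H,\ t\ge0).$$
*The constants $C,c>0$ depend only on $\alpha,\kappa,G$.*

*(b) If $t>0$, $x\in X$ and $y_n\to x$ in $H$, then $d_{TV}(P_t(y_n,\cdot),P_t(x,\cdot))\to0$.*

*(c) $P_t(y,U)>0$ for all $t>0$, all $y\in H$ and all nonempty open $U\subset X$.*

**Theorem 2.** *Let $\alpha\in[1/2,1)$.*

*(a) For $x\in X$ there is a pathwise unique Leray solution. It is probabilistically strong and belongs to $C([0,\infty);X)$.*

*(b) The measure $\nu$ does not depend on the Markov family, and $\nu(X)=1$. It is equivalent to $P_t(x,\cdot)$ for all $x\in X$ and $t>0$.*

*(c) Every Leray solution from $y\in H$, Markov or not, satisfies*
$$d_{TV}(\operatorname{Law}\theta(t),\nu)\le C(1+\|y\|^2)e^{-ct}.$$

*(d) If $\alpha>1/2$ and $1\le\beta<s_*$, then $\nu(H^\beta)=1$, and Theorem 1(c) holds for nonempty open subsets of $H^\beta$.*

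Under (1.2) with $\alpha>1/2$, we have $H^s\subset X$ and $s<s_*$. Thus all conclusions of [1, Theorem 3.2] extend to $\alpha>1/2$ with no change of hypothesis on the noise.

For $\alpha<1/2$ we do not claim that solutions are unique, that $\nu(X)=1$, or that $\nu$ is independent of the family.

The proof of Theorem 1 uses only that $\theta\mapsto u_\theta$ is a divergence-free Fourier multiplier, bounded on $L^p$, with $\|u_\theta\|\le\|\theta\|$. It therefore also covers the two-dimensional Navier–Stokes vorticity equation for every $\alpha\in(0,1)$, under (G1) and (G2).

### Method and credit

We push a regular solution towards a Leray solution by feedback on the low modes, as in asymptotic coupling [2, 7]. We let the number of controlled modes tend to infinity in finite time. This time splitting comes from control theory, in particular from Lebeau–Robbiano [8] and Xiang's finite-time feedback [9]. See [10] for related links between controllability and Feller properties.

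Girsanov's theorem then gives a Harnack-type inequality, in the manner of [11]. The difference of the two solutions is estimated only in $L^2$, so no condition on $\alpha$ arises.

The treatment of weak solutions follows Flandoli and Romito [5, 6]. The Harris argument follows [12]. The critical regularity proof adapts the nonlinear maximum principle of [13].

## 2. Energy estimates

By (G1), $GG^*\le C\Lambda^{-2r}$. So for $\beta<s_*$, the variance of $\Lambda^\beta(z(t)-z(t'))$ at any point of $\mathbb T^2$ is at most
$$C\sum_{k\ne0}|k|^{2(\beta-s_*)-2}\min(1,|k|^{2\alpha}|t-t'|)\le C|t-t'|^\epsilon$$
for some $\epsilon>0$. Gaussian moment bounds and Kolmogorov's criterion show that $z$ is continuous in $H^{\beta,q}$ for all $q<\infty$, and hence in $\mathcal Z$. By Fernique's theorem,
$$L_T:=\sup_{t\le T}\|\nabla z(t)\|_\infty$$
has Gaussian tails. Also $L_T\downarrow0$ as $T\downarrow0$.

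The next two lemmas are deterministic. A *reference path* on a compact time interval is a function $\phi\in C_tH\cap L^2_tH^\alpha\cap L^1_tW^{1,\infty}$ such that
$$d\phi+A\phi\,dt=f\,dt+dw\quad\text{for some }f\in L^1_tH.$$
Given $\theta$ with property 1 above, set $\rho=\theta-\phi$ and
$$\mathcal E^\phi(t)=\tfrac12\|\rho(t)\|^2+\int^t\big(\|A^{1/2}\rho\|^2+\langle u_\theta\cdot\nabla\phi+f,\rho\rangle\big).$$

**Lemma 3.** *For every reference path $\phi$, the function $\mathcal E^\phi-\mathcal E$ is constant.*

*Proof.* Put $\psi=\phi-z$, so that $\partial_t\psi=-A\psi+f$ and $\rho=v-\psi$. In integrated form,
$$\frac d{dt}\langle v,\psi\rangle=-2\langle A^{1/2}v,A^{1/2}\psi\rangle+\langle u_\theta\cdot\nabla\psi,\theta\rangle+\langle f,v\rangle,$$
$$\frac12\frac d{dt}\|\psi\|^2=-\|A^{1/2}\psi\|^2+\langle f,\psi\rangle.$$
To justify these identities, mollify $\psi$ in space. The cubic term converges by dominated convergence, since $u_\theta\theta\in L^\infty_tL^1$ and $\nabla\psi\in L^1_tL^\infty$.

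Incompressibility gives
$$\langle u_\theta\cdot\nabla\phi,\rho\rangle-\langle u_\theta\cdot\nabla z,v\rangle=\langle u_\theta\cdot\nabla\psi,\theta\rangle.$$
Expand $\|v-\psi\|^2$ and $\|A^{1/2}(v-\psi)\|^2$ and insert these three identities. All terms in the derivative of $\mathcal E^\phi-\mathcal E$ cancel. ∎

**Lemma 4.** *Let $Y$ be bounded and measurable on $[0,T]$, and let $a_1,a_2\in L^1$ have any sign. Suppose that*
$$Y(t)\le Y(s)+\int_s^t(a_1Y+a_2)$$
*for all $s$ in a set $\mathcal S\ni0$ of full measure and all $t\in[s,T]$. Then*
$$Y(t)\le e^{\int_0^ta_1}Y(0)+\int_0^te^{\int_s^ta_1}a_2(s)\,ds.$$

*Proof.* Let $J=Y-\int_0^\cdot(a_1Y+a_2)$ and $\bar J(t)=\inf\{J(s):s\in\mathcal S,\ s\le t\}$. Then $\bar J$ is nonincreasing, $\bar J\ge J$, and $\bar J=J$ on $\mathcal S$. So $\bar Y=Y+\bar J-J$ has bounded variation and satisfies
$$\bar Y\ge Y,\qquad \bar Y(0)=Y(0),\qquad d\bar Y\le(a_1\bar Y+a_2)\,dt.$$
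Multiply by $e^{-\int_0^ta_1}$ and integrate. ∎

For a Leray solution and $t\le T$, we have $\|z\|\le L_T$, and therefore
$$2|\langle u_\theta\cdot\nabla z,v\rangle|\le3L_T\|v\|^2+L_T^3.$$
Thus, for good $s\le t\le T$,
$$\|v(t)\|^2+2\int_s^t\|A^{1/2}v\|^2\le\|v(s)\|^2+\int_s^t(3L_T\|v\|^2+L_T^3). \tag{2.1}$$

**Lemma 5.** *For every sufficiently small $T_0>0$ there are $\gamma_0\in(0,1)$ and $K_0,C>0$ such that every Leray solution from $y$ satisfies*
$$\mathbb E\|\theta(T)\|^2\le\gamma_0\|y\|^2+K_0\qquad(T_0/2\le T\le T_0),$$
*and $\mathbb E\|\theta(T)\|^2\le C(1+\|y\|^2)$ for all $T\le T_0$.*

*Proof.* Since $A\ge\kappa$, (2.1) and Lemma 4 give
$$\|v(T)\|^2\le e^{3TL_T}\big(e^{-2\kappa T}\|y\|^2+TL_T^3\big).$$
Choose $T_0\le1$ with $\mathbb Ee^{3L_{T_0}}\le e^{\kappa/2}$. By Jensen's inequality, $\mathbb Ee^{3TL_T}\le e^{\kappa T/2}$ for $T\le T_0$. The first claim, with $\gamma_0=e^{-\kappa T_0/2}$, now follows from
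$$\|\theta\|^2\le(1+\kappa T/2)\|v\|^2+\big(1+2/(\kappa T)\big)L_T^2.$$
The second follows from $\|\theta\|^2\le2\|v\|^2+2L_T^2$. ∎

## 3. Regular solutions with feedback

Let $0<T\le\infty$. Let $K(t)$ be piecewise constant on each compact subinterval of $[0,T)$, each value being a nonnegative multiple of some $\Pi_n$. Given a Leray solution $\theta$ from $y$, consider
$$d\phi+(A\phi+B(\phi))\,dt=K(t)(\theta-\phi)\,dt+dw,\qquad\phi(0)=x\in X. \tag{3.1}$$
A solution on $[0,\zeta)$ is *regular* if it lies in $C([0,\zeta);X)\cap L^1_{\rm loc}([0,\zeta);W^{1,\infty})$.

For a regular solution, $f=-u_\phi\cdot\nabla\phi+K(\theta-\phi)$ is locally in $L^1_tH$. The linear energy estimate then shows that $\phi$ is a reference path on compact subintervals.

**Lemma 6.** *Equation (3.1) has a unique maximal regular solution, with lifetime $\zeta\in(0,T]$. It is a nonanticipating measurable function of $(w,K\theta)$. If $\zeta<T$, its $X$-norm is unbounded as $t\uparrow\zeta$.*

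*If $A+K(t)\ge m(t)$ for a locally integrable scalar function $m$, then for $t<\zeta$,*
$$\|\theta(t)-\phi(t)\|\le\|x-y\|\exp\int_0^t\big(\|\nabla\phi\|_\infty-m\big). \tag{3.2}$$

*Proof.* On compact time intervals, the feedback is a bounded affine term with values in a fixed space of trigonometric polynomials. We use the usual pathwise constructions.

*Case $\alpha>1/2$.* Put $\eta=(1+2/p)/(2\alpha)<1$. The fractional heat kernel bound and the fractional Leibniz rule give
$$\|\nabla e^{-tA}\|_{L^{p/2}\to L^p}\le Ct^{-\eta},$$
$$\|\Lambda^b(u_fg)\|_{L^{p/2}}\le C\big(\|f\|_{L^p}\|g\|_{H^{b,p}}+\|f\|_{H^{b,p}}\|g\|_{L^p}\big).$$
Work in $C([0,\delta];L^p)$ with the norm
$$\sup_{t\le\delta}\big(\|f(t)\|_{L^p}+t^{b/(2\alpha)}\|f(t)\|_{H^{b,p}}\big).$$
Since $b<2\alpha$, the bilinear map $(f,g)\mapsto\int_0^te^{-(t-s)A}\nabla\cdot(u_fg)\,ds$ has norm at most $C\delta^{1-\eta}$. The norm of $e^{-tA}x+z(t)$ is at most $C(\|x\|_{L^p}+\sup\|z\|_{\mathcal Z})$. So the mild equation has a local solution by contraction. It is regular because $H^{b,p}\subset C^1$ and $t^{-b/(2\alpha)}$ is integrable.

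*Case $\alpha\le1/2$.* The function $v=\phi-z$ solves
$$\partial_tv+u_\phi\cdot\nabla v+Av=-u_\phi\cdot\nabla z+K(\theta-\phi). \tag{3.3}$$
The Kato–Ponce inequality reads
$$\|[\Lambda^\sigma,u\cdot\nabla]v\|\le C\big(\|\nabla u\|_\infty\|v\|_{H^\sigma}+\|u\|_{H^\sigma}\|\nabla v\|_\infty\big).$$
Together with the algebra property of $H^\sigma$, it gives
$$\frac d{dt}\|v\|_{H^\sigma}\le C\big(1+\|\nabla u_\phi\|_\infty+\|\nabla v\|_\infty\big)\big(1+\|v\|_{H^\sigma}\big). \tag{3.4}$$
Here $C$ depends on local bounds for $\|z\|_{\mathcal Z}$, $K$ and $K\theta$.

As $\sigma>2$, the right side is at most $C(1+\|v\|_{H^\sigma})^2$. So on a short interval the Galerkin approximations are bounded in $H^\sigma$, and they are Cauchy in $C_tH$, exactly as in [14, Ch. 3].

For the limit, $\Lambda^\sigma v$ solves a linear transport–diffusion equation with Lipschitz divergence-free drift and source in $L^\infty_tH$. By Friedrichs' commutator lemma, its mollifications are Cauchy in $C_tH$. This gives continuity in $H^\sigma$ and justifies (3.4) for the solution itself.

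In both cases the existence time is bounded below on bounded subsets of $X$. This gives the maximal solution and the blow-up alternative. Both constructions are measurable and nonanticipating. The difference $\psi$ of two regular solutions satisfies $\frac d{dt}\|\psi\|^2\le2\|\nabla\phi\|_\infty\|\psi\|^2$, which gives uniqueness.

Finally, with $\rho=\theta-\phi$, the integrand in $\mathcal E^\phi$ is
$$\|A^{1/2}\rho\|^2+\langle K\rho,\rho\rangle+\langle u_\rho\cdot\nabla\phi,\rho\rangle\ge(m-\|\nabla\phi\|_\infty)\|\rho\|^2.$$
Lemmas 3 and 4 give (3.2). ∎

When $K=0$, we denote the solution by $\phi_x$ and its lifetime by $\zeta_x$. By (3.2), every Leray solution from $x$ equals $\phi_x$ on $[0,\zeta_x)$.

## 4. Exact coupling in finite time

For $x\in X$ and $T,R>0$, define
$$E_{x,T,R}=\Big\{\zeta_x>T,\ \int_0^T\|\nabla\phi_x\|_\infty<R\Big\},\qquad \pi_{x,T,R}(F)=\mathbb P\big(E_{x,T,R},\ \phi_x(T)\in F\big).$$
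By Lemma 6, $\pi_{x,T,R}(X)\uparrow1$ as $T\downarrow0$.

**Proposition 7.** *There are constants $C_T<\infty$, nonincreasing in $T>0$, with the following property. Let $x\in X$, let $\theta$ be any Leray solution from $y\in H$, and put $Q=C_Te^{2R}\|x-y\|^2$. Then for all Borel $F\subset H$,*
$$\mathbb P(\theta(T)\in F)\ge e^{-Q}\,\pi_{x,T,R}(F)^2, \tag{4.1}$$
$$\mathbb P(\theta(T)\in F)\ge\pi_{x,T,R}(F)-\tfrac12\sqrt Q. \tag{4.2}$$

*Proof.* **Step 1: the feedback.** Put
$$\ell_n=2^{-n}\log(2^{n+1}\Gamma_{n+1}).$$
By (G2), $\sum\ell_n<\infty$. Let $N\ge0$ be the least integer with $\sum_{n\ge N}\ell_n\le T$, and set $C_T=2^N\Gamma_N^2$.

Partition $[0,T)$ into consecutive intervals $I_n=[t_n,t_{n+1})$, $n\ge N$, with $|I_N|\ge\ell_N$ and $|I_n|=\ell_n$ for $n>N$. On $I_n$, set
$$K(t)=2^n\Pi_n,\qquad m(t)=2^n.$$
Then $A+K(t)\ge m(t)$. Moreover,
$$\int_0^Tm=\infty,\qquad \exp\Big(-\int_0^{t_n}m\Big)\le e^{-2^{n-1}\ell_{n-1}}=\frac1{2^n\Gamma_n}\quad(n>N). \tag{4.3}$$

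**Step 2: its cost.** Let $\phi$ solve (3.1), with lifetime $\zeta\le T$. Let $\tau$ be the first time $t<\zeta$ at which $\int_0^t\|\nabla\phi\|_\infty=R$, and let $\tau=\zeta$ if there is no such time. Define the adapted process
$$k(t)=\mathbf 1_{\{t<\tau\}}\,G^{-1}K(t)(\theta(t)-\phi(t)).$$
By (3.2),
$$\int_{I_n}\|k\|^2\le e^{2R}\|x-y\|^2\;4^n\Gamma_n^2\;e^{-2\int_0^{t_n}m}\;2^{-n-1}.$$
Summing over $n$ and using (4.3), we obtain the deterministic bound
$$\int_0^T\|k\|^2\le e^{2R}\|x-y\|^2\Big(2^{N-1}\Gamma_N^2+\sum_{n>N}2^{-n-1}\Big)\le Q. \tag{4.4}$$

**Step 3: change of measure.** Let
$$\Xi=\exp\Big(-\int_0^T\langle k,dW\rangle-\frac12\int_0^T\|k\|^2\Big),\qquad d\tilde{\mathbb P}=\Xi\,d\mathbb P.$$
By (4.4) and Girsanov's theorem, $\tilde{\mathbb P}$ is a probability measure equivalent to $\mathbb P$. Under it, $\tilde W=W+\int_0^\cdot k$ is a cylindrical Wiener process.

The bound (4.4) also gives $\mathbb E\Xi^2\le e^Q$ and $\mathbb E\log(1/\Xi)\le Q/2$. By the Cauchy–Schwarz and Pinsker inequalities, every event $S$ satisfies
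$$\tilde{\mathbb P}(S)^2\le e^Q\,\mathbb P(S),\qquad \tilde{\mathbb P}(S)\le\mathbb P(S)+\tfrac12\sqrt Q. \tag{4.5}$$

**Step 4: the solutions meet.** Let $\tilde\phi$ be the maximal regular solution of (1.1) from $x$ driven by $\tilde W$. Let $\tilde E$ be the event $E_{x,T,R}$ for $\tilde\phi$. Then
$$\tilde{\mathbb P}(\tilde E,\ \tilde\phi(T)\in F)=\pi_{x,T,R}(F).$$
By uniqueness, $\tilde\phi=\phi$ on $[0,\tau)$.

On $\tilde E$ we have $\tau=T$. Indeed, $\tau<\zeta$ would force $\int_0^\tau\|\nabla\tilde\phi\|_\infty=R$. And $\tau=\zeta<T$ would make $\tilde\phi$ unbounded in $X$ before time $T$.

Hence, on $\tilde E$, (3.2) and (4.3) give $\|\theta(t)-\tilde\phi(t)\|\to0$ as $t\uparrow T$. By weak continuity, $\theta(T)=\tilde\phi(T)$ on $\tilde E$. Therefore $\tilde{\mathbb P}(\theta(T)\in F)\ge\pi_{x,T,R}(F)$, and (4.5) finishes the proof. ∎

## 5. Proof of Theorem 1(a)–(c)

Fix a Markov family; existence is proved in §7. Call $t$ *admissible* for a probability measure $\mu$ if
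$$\mu P_{t+s}=(\mu P_t)P_s\quad\text{for all }s\ge0.$$
For each $y$, almost every $t$ is admissible for $\delta_y$. The set of such pairs $(y,t)$ is measurable: by path continuity, it suffices to test rational $s$ and a countable determining subset of $C_b(H^{-3})$. By Fubini's theorem, almost every $t$ is admissible for any given $\mu$.

**(a)** Take $T_0$ as in Lemma 5, so small that $\pi_{0,T_0,1}(X)\ge1/2$. Put
$$S_0=\frac{4K_0}{1-\gamma_0},\qquad \varepsilon=\tfrac18\exp(-e^2C_{T_0/2}S_0).$$
Let $T\in[T_0/2,T_0]$ and $\pi=\pi_{0,T,1}$. If $\|y\|^2,\|y'\|^2\le S_0$, then (4.1) gives
$$P_T(y,F^c)+P_T(y',F)\ge8\varepsilon\big(\pi(F^c)^2+\pi(F)^2\big)\ge\varepsilon.$$
Hence $d_{TV}(P_T(y,\cdot),P_T(y',\cdot))\le1-\varepsilon$.

Set $a=\varepsilon/(2K_0)$, $V(y)=1+a\|y\|^2$ and $\|\mu\|_V=\int V\,d|\mu|$. For arbitrary $y,y'$, write $S=\|y\|^2+\|y'\|^2$. The last bound and Lemma 5 give
$$\|P_T(y,\cdot)-P_T(y',\cdot)\|_V\le\begin{cases}2-\varepsilon+a\gamma_0S,&S\le S_0,\\[2pt] 2+a\frac{1+\gamma_0}2S,&S>S_0.\end{cases}$$
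Both expressions are at most $q(2+aS)=q(V(y)+V(y'))$ for a fixed $q<1$. Integrate against the normalised product of the positive and negative parts of $\mu-\mu'$. For probability measures with finite second moment, this gives
$$\|\mu P_T-\mu'P_T\|_V\le q\|\mu-\mu'\|_V.$$

Given $t$, apply this repeatedly. At each step choose $T\in[T_0/2,T_0]$ admissible for both current measures. Stop when the remaining time is at most $T_0$, and use the second bound of Lemma 5 for the remainder. Iterating the first bound of Lemma 5 in the same way, we obtain, for all $t\ge0$,
$$\|\mu P_t-\mu'P_t\|_V\le Ce^{-ct}\|\mu-\mu'\|_V,\qquad\|\mu P_t\|_V\le C\|\mu\|_V. \tag{5.1}$$

Consequently $\|\delta_0P_{t+s}-\delta_0P_t\|_V\le Ce^{-ct}$ whenever $s$ is admissible for $\delta_0$. Given $t<t'$, choose $t''>t'$ with both $t''-t$ and $t''-t'$ admissible for $\delta_0$. Comparing with $\delta_0P_{t''}$ shows that $(\delta_0P_t)$ is Cauchy as $t\to\infty$. Call its limit $\nu$.

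Letting $t\to\infty$ through admissible times in $(\delta_0P_t)P_s=\delta_0P_{t+s}$ gives $\nu P_s=\nu$. Now (5.1) with $\mu=\delta_y$ and $\mu'=\nu$ gives the stated estimate. None of the constants depends on the family.

If $\mu$ is any invariant probability measure, then $\mu=\mu P_t\to\nu$ by dominated convergence. So $\mu=\nu$.

**(b)** Given $\delta>0$, choose $T<t$ admissible for $\delta_x$ and for all $\delta_{y_n}$, and so small that $\pi=\pi_{x,T,1}$ has mass at least $1-\delta$. Applying (4.2) with $y=x$ to $F^c$ gives $P_T(x,F)\le\pi(F)+\delta$. Applying (4.2) with $y=y_n$ then gives
$$d_{TV}(P_T(x,\cdot),P_T(y_n,\cdot))\le\delta+\tfrac e2\sqrt{C_T}\,\|x-y_n\|.$$
The kernel $P_{t-T}$ does not increase this distance. Let $n\to\infty$ and then $\delta\to0$.

**(c)** Pick $x\in U$. Since $\phi_x$ is continuous in $X$, we have $\pi_{x,T,1}(U)>0$ for all small $T$. By (4.1), $P_T(y',U)>0$ for every $y'\in H$. Choose such a $T$ with $t-T$ admissible for $\delta_y$, and integrate against $P_{t-T}(y,dy')$. ∎

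## 6. The subcritical and critical cases

**Proposition 8.** *If $\alpha\ge1/2$ and $x\in X$, then $\zeta_x=\infty$ almost surely.*

*Proof.* Fix a path and suppose $\zeta=\zeta_x<\infty$. Constants may depend on $x$, $\zeta$ and $\sup_{t\le\zeta}\|z\|_{\mathcal Z}$. With $v=\phi_x-z$ and $u=u_{\phi_x}$,
$$\partial_tv+u\cdot\nabla v+Av=f:=-u\cdot\nabla z. \tag{6.1}$$

Suppose first that $\alpha>1/2$. The positivity inequality $\langle Ag,|g|^{p-2}g\rangle\ge0$ of [15], applied after spatial mollification, gives
$$\frac d{dt}\|v\|_{L^p}\le\|f\|_{L^p}\le C(1+\|v\|_{L^p}).$$
This contradicts the blow-up alternative.

Now let $\alpha=1/2$. Since $\sigma>2$, (6.1) holds pointwise, and $z,u_z$ are bounded in $C^2$. We use the identity [13, 15]
$$2g\Lambda g=\Lambda(g^2)+D[g],\qquad D[g](\xi)=c\int_{\mathbb R^2}\frac{(g(\xi)-g(\xi+\eta))^2}{|\eta|^3}\,d\eta.$$
Let $\chi$ be smooth and radial, with $0\le\chi\le1$, equal to $0$ on $|\eta|\le1$ and to $1$ on $|\eta|\ge2$. Split the Riesz kernel $c\,\eta^\perp/|\eta|^3$ into a near and a far part using $\chi(\eta/\ell)$. By oddness and Cauchy–Schwarz, the near part contributes at most $C\sqrt{\ell D[g]}$ to $|u_g|$.

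**Step 1: $v$ is bounded.** Take $\ell=1$. In the far part, write $v=\nabla\cdot\nabla\Delta^{-1}v$ and integrate by parts. This gives
$$|u_v|\le C\sqrt{D[v]}+C\|v\|_\infty.$$
At a spatial maximum of $v^2$, therefore,
$$\partial_tv^2+\kappa D[v]\le2|v||f|\le\kappa D[v]+C(1+v^2).$$
So $\|v\|_\infty$ is bounded on $[0,\zeta)$.

**Step 2: estimates for differences.** Write $\delta_hv=v(\cdot+h)-v$. Suppose that $|\delta_hv|\le M|h|^\gamma$ for all $h\ne0$, where $0\le\gamma<1$. Put $g=\delta_hv$ and $D=D[g]$.

Let $k$ be smooth away from $0$ and homogeneous of degree $-j$, with $j\in\{2,3\}$. Let $k_\ell=k\,\chi(\cdot/\ell)$. Integration by parts on large discs gives
$$\int k_\ell(\eta)g(\xi+\eta)\,d\eta=-\int_0^1\!\!\int h\cdot\nabla k_\ell(\eta)\,\delta_\eta v(\xi+sh)\,d\eta\,ds.$$
The right side has modulus at most $CM|h|\ell^{\gamma+1-j}$.

Apply this with $j=2$ to the far part of $u_g$. Apply it with $j=3$ after inserting $\chi(\eta/\ell)$ in $D$ and expanding the square. We obtain
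$$|u_g|\le C\sqrt{\ell D}+CM|h|\ell^{\gamma-1},\qquad D\ge\frac{cg^2}\ell-C|g|M|h|\ell^{\gamma-2}. \tag{6.2}$$

At a point where $g\ne0$, choose $\ell$ by
$$M|h|\ell^{\gamma-1}=c_0|g|, \tag{6.3}$$
with $c_0=c_0(\gamma)$ small. Then $g^2\le C\ell D$ and $|u_g|^2\le C\ell D$. Hence
$$\frac{|u_g|\,g^2}{|h|}\le C_*M\ell^\gamma D,\qquad C_*=C_*(\gamma). \tag{6.4}$$

**Step 3: a maximum principle.** Assume that the hypothesis of Step 2 holds on $[0,\zeta)$. For $\lambda\in(0,1]$ and $\epsilon>0$, set
$$\Phi_\epsilon(t,\xi,h)=\frac{g^2}{(|h|^2+\epsilon^2)^\lambda},\qquad N_\lambda(t)=\sup_{\epsilon>0}\max_{\xi,h}\Phi_\epsilon.$$
Thus $N_\lambda$ is the squared $\lambda$-Hölder seminorm of $v$. It is locally bounded on $[0,\zeta)$, and $\|u\|_\infty^2\le C(1+N_\lambda)$. By periodicity, the maximum of $\Phi_\epsilon$ is attained with $h\in[-\pi,\pi]^2$.

From (6.1),
$$\big(\partial_t+u\cdot\nabla_\xi+\delta_hu\cdot\nabla_h+\kappa\Lambda_\xi\big)g^2+\kappa D=2g\,\delta_hf.$$
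At a positive maximum of $\Phi_\epsilon$, we have $\nabla_\xi g^2=0$, $\Lambda_\xi g^2\ge0$ and $|\nabla_hg^2|\le2\lambda g^2/|h|$.

Also $|\delta_hu|\le|u_g|+C|h|$. By (6.2) with $\ell=1$,
$$|\delta_hf|\le C|\delta_hu|+C|h|\|u\|_\infty\le C\sqrt D+C|h|(1+\|u\|_\infty).$$
Using (6.4) and Young's inequality, we find at that maximum, with $\ell$ given by (6.3),
$$\partial_tg^2+\big(\tfrac\kappa2-2\lambda C_*M\ell^\gamma\big)D\le Cg^2+C|h|^2(1+N_\lambda).$$

Suppose that there is a constant $\Phi_*$, independent of $\epsilon$, such that
$$4\lambda C_*M\ell^\gamma\le\kappa\quad\text{whenever }\Phi_\epsilon>\Phi_*. \tag{6.5}$$
Then $\partial_t\Phi_\epsilon\le C(1+N_\lambda)$ at maxima exceeding $\Phi_*$. The function $t\mapsto\max\Phi_\epsilon$ is locally Lipschitz, so
$$\max\Phi_\epsilon(t)\le\Phi_*+N_\lambda(0)+C\int_0^t(1+N_\lambda).$$
Letting $\epsilon\downarrow0$ and applying Gronwall's inequality bounds $N_\lambda$ on $[0,\zeta)$.

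**Step 4: conclusion.** First take $\gamma=0$, as Step 1 permits. Then (6.5) holds for a small $\lambda=\lambda_0\in(0,1)$, so $v$ is bounded in $C^{\lambda_0}$.

Next take $\gamma=\lambda_0$ and $\lambda=1$. By (6.3), $\ell^{1-\gamma}\le M/(c_0\sqrt{\Phi_\epsilon})$, so (6.5) holds for large $\Phi_*$. Hence $\|\nabla v\|_\infty$ is bounded.

The logarithmic estimate for singular integrals now gives $\|\nabla u\|_\infty\le C\log(e+\|v\|_{H^\sigma})$. By (3.4), $\|v\|_{H^\sigma}$ is bounded on $[0,\zeta)$. This contradicts the blow-up alternative. ∎

### Proof of Theorem 2

**(a)** The global solution $\phi_x$ is a Leray solution, by Lemma 3 with $\theta=\phi=\phi_x$. Uniqueness is (3.2) with $K=0$.

**(b)** The measures $P_t(0,\cdot)$ do not depend on the family and are carried by $X$. The same therefore holds for their limit $\nu$.

Let $x,y\in X$. If $P_t(y,F)=0$, then (4.1) gives $\pi_{x,t,R}(F)=0$ for all $R$. Letting $R\to\infty$ gives $P_t(x,F)=0$. So the measures $P_t(x,\cdot)$, $x\in X$, are mutually equivalent. They are therefore equivalent to $\nu=\nu P_t$.

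**(c)** Use the notation of §5. There is $q'<1$ such that every Leray solution from $y$ satisfies, for $T\in[T_0/2,T_0]$,
$$\mathbb E\big[V(\theta(T));\ \theta(T)\notin X\big]\le q'V(y)\mathbf 1_{\{y\notin X\}}. \tag{6.6}$$
This follows from three cases.

- If $y\in X$, the left side vanishes by (a).
- If $\|y\|^2\le S_0$, then (4.1) gives $\mathbb P(\theta(T)\in X)\ge2\varepsilon$. So the left side is at most $1-\varepsilon+a\gamma_0\|y\|^2$.
- If $\|y\|^2>S_0$, the left side is at most $1+a\frac{1+\gamma_0}2\|y\|^2$.

By the disintegration property proved in §7, for almost every $s$ the conditional law of $\theta(s+\cdot)$ is that of a Leray solution from $\theta(s)$. Choose such times $0=s_0<s_1<\cdots$ with gaps in $[T_0/2,T_0]$. Then (6.6) and Lemma 5 give
$$\mathbb P(\theta(s_j)\notin X)\le(q')^jV(y),\qquad\mathbb EV(\theta(s_j))\le CV(y).$$
Condition at the last $s_j\le t/2$. On $\{\theta(s_j)\in X\}$, the conditional law of $\theta(t)$ is $P_{t-s_j}(\theta(s_j),\cdot)$, by (a). Theorem 1(a) finishes the proof.

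**(d)** On compact subintervals of $(0,\infty)$, both $\phi_x$ and $u_{\phi_x}$ are bounded in $L^\infty$. There, for $j\ge0$ and $0<\epsilon<2\alpha-1$,
$$\|e^{-tA}B(\phi_x(s))\|_{H^{j+\epsilon}}\le Ct^{-(1+\epsilon)/(2\alpha)}\|\phi_x(s)\|_{H^j}.$$
The singularity is integrable, and $z$ is continuous in $H^\beta$. Finitely many applications of the mild formula give $\phi_x\in C((0,\infty);H^\beta)$. Hence $\nu(H^\beta)=1$.

For smooth $x$, the contraction in Lemma 6 works without the time weight. The same bootstrap then gives continuity in $H^\beta$ at $t=0$. Now repeat the proof of Theorem 1(c) with a smooth $x\in U$. ∎

## 7. Existence of Markov families

We use the selection theorem of Flandoli and Romito [5, Theorem 2.8]. It states the following. Let $y\mapsto\mathcal C(y)$ be a measurable map whose values are nonempty compact convex sets of laws on $\Omega$, carried by weakly continuous $H$-valued paths. Suppose that each $\mathbb P\in\mathcal C(y)$ has these two properties for $s=0$ and almost every $s>0$:

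- *Disintegration.* The conditional law of $\theta(s+\cdot)$ given the past lies almost surely in $\mathcal C(\theta(s))$.
- *Reconstruction.* Continuing after time $s$ with any past-measurable choice of a law in $\mathcal C(\theta(s))$ gives a law in $\mathcal C(y)$.

Then there is a measurable selection $\mathbb P_y\in\mathcal C(y)$ with the almost sure Markov property.

Let $\mathcal C(y)$ be the set of laws of Leray solutions from $y$. We check the hypotheses.

**Convexity.** The process
$$w(t)=\theta(t)-\theta(0)+\int_0^t(A\theta+B(\theta)),$$
and hence $z$, is an adapted Borel function of $\theta$. Since $\mathcal E$ is lower semicontinuous in time, goodness of $s$ can be tested at rational $t>s$. It is therefore a Borel condition on $(s,\theta)$.

Thus $\mathbb P\in\mathcal C(y)$ exactly when $\mathbb P$ is carried by a certain Borel set and $w$ is a Wiener process with covariance $GG^*$ for the canonical filtration. Both conditions are preserved by convex combinations.

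**Compactness and measurability.** By [16, Lemma 12.1.8], it suffices to show the following: if $y_n\to y$ in $H$ and $\mathbb P_n\in\mathcal C(y_n)$, then a subsequence converges to an element of $\mathcal C(y)$.

We use (2.1) and $\|B(\theta)\|_{H^{-3}}\le C\|\theta\|^2$. They bound $v_n=\theta_n-z_n$ on $[0,T]$ in
$$L^\infty_tH\cap L^2_tH^\alpha\cap W^{1,\infty}_tH^{-3},$$
in terms of $T$, $\sup_n\|y_n\|$ and $\sup_{t\le T}\|\nabla z_n\|_\infty$. The law of $(w_n,z_n)$ is fixed. So $(v_n,w_n,z_n)$ is tight in $\Omega\times C_tH\times C_t\mathcal Z$. By Skorokhod's theorem, we may assume that a subsequence converges almost surely.

Along almost every path the bounds above are then uniform in $n$. Hence $v_n\to v$ weakly in $H$ at every time, weakly in $L^2_{\rm loc}H^\alpha$, and, by interpolation, strongly in $L^2_{\rm loc}H$. The equation and the term $\int\langle u_{\theta_n}\cdot\nabla z_n,v_n\rangle$ pass to the limit.

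Along a further, path-dependent subsequence, $v_n(s)\to v(s)$ strongly in $H$ for $s=0$ and almost every $s$. If such an $s$ is good for every $n$, then it is good for the limit, by weak lower semicontinuity.

Independence of the future increments of $w$ from the past of $(\theta,w)$ also passes to the limit. So the limit law is in $\mathcal C(y)$.

**Nonemptiness.** The Galerkin systems
$$\partial_tv_n+Av_n+\Pi_nB(v_n+z)=0,\qquad v_n(0)=\Pi_ny,$$
have adapted solutions for which $\mathcal E$ is constant. By (2.1) these solutions are global. The compactness argument above applies to them unchanged.

**Disintegration and reconstruction.** Fix $\mathbb P\in\mathcal C(y)$. By Fubini's theorem, $0$ and almost every deterministic $s$ are almost surely good. Fix such an $s$.

The stochastic convolution restarted at $s$ is $z(t)-e^{-(t-s)A}z(s)$, and it is a reference path. By Lemma 3, the energy functional of the restarted path differs from $\mathcal E$ by a constant on $[s,\infty)$. So the shifted path almost surely has properties 1 and 2.

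Conversely, attach at time $s$ a path from $\theta(s)$ with properties 1 and 2. Its good times remain good, again by Lemma 3. If $s'\le s$ was good for the original path, then
$$\mathcal E(t)\le\mathcal E(s)\le\mathcal E(s')\quad\text{for }t\ge s,$$
so $s'$ remains good as well.

Finally, by Lévy's characterisation, the Wiener property of $w$ is a countable family of martingale conditions. These are preserved under conditioning and concatenation [16, Theorems 1.2.10 and 6.1.2].

The selection theorem applies. This completes the proof of Theorem 1. ∎
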